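\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tW}{\tilde W_1}
\newcommand{\tC}{\tilde C}
\newcommand{\tI}{\tilde I}
\newcommand{\be}{\mathbf{e}}

\title{A Short Proof of the Bisognano-Wichmann Theorem\\
for Anyons and Plektons in d=2+1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mund's theorem that, in an asymptotically complete
theory of massive particles with braid group statistics, the pseudo-modular
group of a wedge is the group of boosts. The hypotheses are unchanged. On the
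single particle space, the analysis of two-point functions on the complex mass
shell is replaced by one differentiation along the null rotations, carried out
in a basis where the spin does not appear.
\end{abstract}

\section*{Introduction}

Modular theory attaches to the vacuum and the algebra of the wedge
$W_1:=\{x:|x^0|<x^1\}$ a unitary group $\Delta^{it}$, whose definition makes no
use of Lorentz transformations. Bisognano and Wichmann~\cite{BW} discovered that
for finite component Wightman fields it is nevertheless the group of boosts in
the $x^1$-direction:
\begin{equation}\label{BW}
\Delta^{it}=U(\lambda_1(-2\pi t)).
\end{equation}
This identity, known as modular covariance, leads to the CPT and spin-statistics
theorems~\cite{GL,Ku}. The general axioms of algebraic quantum field theory do
not imply it; see~\cite{Mor} for counterexamples. Mund derived it for
asymptotically complete theories of massive particles, first in four
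dimensions~\cite{M01} and then in three~\cite{M09}. In three dimensions the
particles may obey braid group statistics and have any real spin. In general
there is then no field algebra with a separating vacuum, and $\Delta$ is defined
through the pseudo-adjoint of Fredenhagen, Rehren and Schroer~\cite{FRS}.
Equation~\eqref{BW} for this $\Delta$ is the main result of~\cite{M09}, Theorem~4.2
there. Our purpose is to prove it by shorter and more elementary means.

The existing proof has three parts. The first establishes algebraic properties
of the pseudo-modular objects, using~\cite{MBor} and~\cite{Lo97}. The second,
and deepest, proves~\eqref{BW} for single particles. It quotes the central
proposition of~\cite{MSS}, which combines the analyticity of two-point functions
on the complex mass shell, due to Buchholz and Epstein~\cite{BE}, with an
analysis of the Wigner rotations for fractional spin~\cite{M03}. Domains of
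unbounded operators must then be identified. The third part passes to scattering
states by the induction of~\cite{M01}. For scalar particles in four or more
dimensions, Morinelli~\cite{Mor} found an algebraic substitute for the second
part; see also~\cite{DM}. It relies on the continuous rotations which preserve
the wedge, and in three dimensions there are none.

Our single particle argument is the following. The boosts and one family of null
rotations generate a group which acts simply transitively on the mass shell, so
this group is represented without Wigner rotations, whatever the spin. By
Borchers' theorem, the pseudo-Tomita operator differs from its expected form by
a finite matrix $L(q)$ depending only on the transverse momentum $q$. Each field
localized in a narrow cone inside $W_1$ yields two smooth functions with $u=Lv$.
Small null rotations keep the cone inside the wedge, and this gives $u'=Lv'$ as
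well. So $L$ is constant, and locality then forces it to be unitary. This
is~\eqref{BW} for single particles.

We use none of the results of \cite{M03}, \cite{MBor} or \cite{BE}, and
from~\cite{M09} and~\cite{MSS} only the framework. The external tools are
Borchers' theorem for standard subspaces, the Connes cocycle, Takesaki's theorem
on conditional expectations, and Haag-Ruelle theory. Several ideas are borrowed.
Moving a cone by small Lorentz transformations, and choosing fields whose wave
functions form an invertible matrix, go back to~\cite{BE}. Our basis is the
light-front basis familiar from~\cite{KS}. Comparing the two sides of~\eqref{BW}
through their quotient, and finishing with a rotation by $\pi$, is as
in~\cite{Mor}. The proof of Proposition~\ref{Inv} follows the line
of~\cite{Lo97}. The induction in Section~\ref{secScat} is Mund's~\cite{M01},
which in turn extends an argument of Landau~\cite{La}.

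Section~\ref{secSet} fixes the setting. Section~\ref{secAlg} proves the two
algebraic facts we need, and Section~\ref{secOne} treats single particles. The
main result is Theorem~\ref{Main} in Section~\ref{secScat}. The induction needs
scattering states in a special position. That these are total is left implicit
in~\cite{M09}, and since plektonic scattering states depend on their
localization cones, we prove it in the appendix.

\section{Framework and Assumptions}\label{secSet}

The setting is that of \cite[Sect.~1]{M09}, which goes back
to~\cite{DHR,BF,FRS}. We list what will be used.

\paragraph{Observables and Sectors.}
Let $\cK$ consist of the space-like cones in $\RR^3$, their causal complements,
and the wedges. The observables form a Poincar\'e covariant net $\cA(I)$,
$I\in\cK$, with positive energy and Haag duality. The vacuum
$\Omega_0\in\cH_0$ is unique and has the Reeh-Schlieder property. Let $\cA$ be
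the universal algebra and $\pi_0$ its vacuum representation. We identify
$M:=\cA(W_1)$ with its image under $\pi_0$.

The sectors are given by a countable set $\Sigma$ of pairwise inequivalent
irreducible transportable endomorphisms of $\cA$, localized in a cone
$C_0\subset W_1$. They have finite statistics and are covariant with positive
energy. The set $\Sigma$ contains the identity $\iota$ and is closed under
conjugation and under reduction of products. Each $\rho\in\Sigma$ restricts to a
normal injective endomorphism of $M$. The Hilbert space is
$\cH=\bigoplus_\rho\cH_\rho$, where $\cH_\rho=\{\rho\}\times\cH_0$. It carries a
representation $U=\bigoplus_\rho U_\rho$ of the covering of the Poincar\'e group,
which fixes $\Omega:=(\iota,\Omega_0)$. We use the same symbols for
one-parameter groups of Lorentz transformations and for their lifts.

A \emph{channel} $e$ with source $\rho$, charge $\sigma$ and range $\tau_e$
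labels an isometric intertwiner $T_e\in\cA(C_0)$ from $\tau_e$ to $\rho\sigma$.
For fixed $\rho,\sigma$ there are finitely many channels, with
$T_e^*T_{e'}=\delta_{ee'}$ and $\sum_eT_eT_e^*=1$. If $\rho=\iota$, then
$T_e=1$.

Let $R_\rho\in\cA(C_0)$ be the intertwiner from $\iota$ to $\bar\rho\rho$,
normalized so that $R_\rho^*R_\rho$ is the statistical dimension $d_\rho$, and put
\[
\Phi_\rho(A):=R_\rho^*\,\bar\rho(A)\,R_\rho .
\]
The $R_\rho$ are standard solutions of the conjugate equations, and products of
standard solutions are standard~\cite[Sect.~3]{LR}. This means that
$\bar\sigma(R_\rho)R_\sigma=\sum_e\bar T_e\,\bar\tau_e(T_e)R_{\tau_e}$, where the
$\bar T_e$ are isometric intertwiners from $\bar\tau_e$ to $\bar\sigma\bar\rho$
with orthogonal ranges. Hence
\begin{equation}\label{fusion}
\Phi_\sigma\Phi_\rho(A)=\sum_e\Phi_{\tau_e}(T_e^*AT_e),
\end{equation}
the sums running over the channels with source $\rho$ and charge $\sigma$.

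\paragraph{Fields.}
A \emph{field} of charge $\sigma$ is a pair $F=(\sigma,A)$ with $A\in\cA$. For
each channel $e$ with charge $\sigma$ and source $\rho$ it defines an operator
\[
F_e\,(\rho,\psi):=\big(\tau_e,\pi_0(T_e^*\rho(A))\psi\big),
\]
which vanishes on the other sectors. These operators generate the reduced field
bundle. We write $F\Omega:=(\sigma,\pi_0(A)\Omega_0)$. The \emph{pseudo-adjoint}
of $F$ is $F^\dagger:=(\bar\sigma,\bar\sigma(A^*)R_\sigma)$.

A \emph{path} $\tI$ is a region $I\in\cK$ together with a homotopy class of
chains of regions leading from $C_0$ to $I$. The field $F$ is localized along
$\tI$ if $VA\in\cA(I)$ for a unitary $V$ transporting $\sigma$ along the path.
Such fields form a linear space $\cF_\sigma(\tI)$, which increases with $\tI$.
For the direct path $\tW=(C_0,W_1)$ one has
$\cF_\sigma(\tW)=\{\sigma\}\times M$. The following properties are
standard~\cite{DHR,FRS}.

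\begin{itemize}
\item[(F1)] \emph{Covariance.} The covering group acts on fields by maps
$\alpha_g:\cF_\sigma(\tI)\to\cF_\sigma(g\tI)$ which commute with $\dagger$ and
satisfy $(\alpha_gF)_e=U(g)F_eU(g)^*$.

\item[(F2)] \emph{Cyclicity.} The space $\cF_\sigma(\tI)\Omega$ is dense in
$\cH_\sigma$, and $\dagger$ is an anti-linear bijection from $\cF_\sigma(\tI)$
onto $\cF_{\bar\sigma}(\tI)$.

\item[(F3)] \emph{Exchange relations.} If $F$ and $G$ are localized in
space-like separated regions, then $G_{e'}F_e$ is a finite linear combination of
products $F_{\hat e}G_{\hat e'}$. The coefficients depend only on the channels
and on the relative winding number of the two paths, which is not affected by
translations.

\item[(F4)] \emph{Locality of two-point functions.} Let $r$ be the rotation by
$-\pi$. For $F\in\cF_\sigma(\tW)$ and $G\in\cF_\sigma(r\tW)$ one has
$(G\Omega,F\Omega)=\omega_\sigma(F^\dagger\Omega,G^\dagger\Omega)$, where
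$\omega_\sigma$ is the statistics phase, $|\omega_\sigma|=1$. (See also
\cite[Lemma~A.1]{MSS}.)
\end{itemize}

\paragraph{Pseudo-Tomita Operator.}
Consider the anti-linear map $F\Omega\mapsto F^\dagger\Omega$,
$F\in\cF_\rho(\tW)$. By (F2) and (F4), it is closable, and its closure $S_\rho$
is injective with dense domain in $\cH_\rho$ and dense range in
$\cH_{\bar\rho}$. Write $S_\rho=J_\rho\Delta_\rho^{1/2}$ for the polar
decomposition, and $S$, $J$, $\Delta$ for the direct sums over $\rho$. The
\emph{pseudo-modular group} is $\Delta^{it}$. By (F1), property (F4) now reads
\begin{equation}\label{loc}
(U(r)\eta,\xi)=\omega_\rho\,(S\xi,U(r)S\eta),\qquad \xi,\eta\in D(S_\rho).
\end{equation}

\paragraph{Assumptions.}
The two hypotheses are those of~\cite{M09}.

\begin{Ass}[Massive particles]\label{A1}
The set $\Sigma$ is generated by a finite subset $\Sigma^{(1)}$ with the
following property. For $\rho\in\Sigma^{(1)}$, the mass operator in $\cH_\rho$
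has an isolated eigenvalue $m_\rho>0$, and the eigenspace $\cH^{(1)}_\rho$
carries a finite multiple of an irreducible representation.
\end{Ass}

Allowing several such masses in one sector would change only the notation.

\begin{Ass}[Asymptotic completeness]\label{A2}
The vacuum, the spaces $\cH^{(1)}_\rho$ and the outgoing scattering states of
Section~\ref{secScat} span $\cH$.
\end{Ass}

\section{Two Properties of the Pseudo-Modular Objects}\label{secAlg}

The results of this section are known, see \cite{MBor} and
\cite[Prop.~2.1]{M09}, and do not need the two assumptions. We give direct
proofs. Let $j:=\mathrm{diag}(-1,-1,1)$.

\begin{Prop}\label{Bor}
The operators $\Delta^{it}$ and $J$ commute with the boosts $U(\lambda_1(s))$,
and for all translations $x$,
\[
\Delta^{it}U(x)\Delta^{-it}=U(\lambda_1(-2\pi t)x),\qquad JU(x)J^{-1}=U(jx).
\]
\end{Prop}

\begin{proof}
Let $H$ be the graph of $S_\rho$ in the external direct sum
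$\cH_\rho\oplus\cH_{\bar\rho}$. It is a closed real subspace, and it is standard
because $S_\rho$ is injective with dense domain and range. Its Tomita operator is
$\xi\oplus\eta\mapsto S_\rho^{-1}\eta\oplus S_\rho\xi$. Hence its modular
objects act on the first summand as $\Delta_\rho$ and $J_\rho$. By (F1),
$U_\rho(g)\oplus U_{\bar\rho}(g)$ maps $H$ into itself whenever
$g\tW\subset\tW$.

We apply two facts on standard subspaces \cite{Lo08}, also recalled in
\cite[Sect.~2.1]{Mor}. First, a unitary which maps $H$ onto itself commutes with
$\Delta_H$ and $J_H$. This covers the boosts and the translations along the
$x^2$-axis. The second fact is Borchers' theorem~\cite{Bo}: if $T(a)=e^{iaP}$
with $\pm P\ge0$ maps $H$ into itself for $a\ge0$, then
\[
\Delta_H^{it}T(a)\Delta_H^{-it}=T(e^{\mp2\pi t}a),\qquad J_HT(a)J_H=T(-a).
\]
This covers the translations along $(\pm1,1,0)$.
\end{proof}

It follows that
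\[
Z(t):=\Delta^{it}\,U(\lambda_1(2\pi t))
\]
is a one-parameter group which fixes $\Omega$, preserves the sectors, and
commutes with the translations and the boosts. We have to show that $Z(t)=1$.

\begin{Prop}\label{Inv}
For $F\in\cF_\sigma(\tW)$ and $t\in\RR$ there is $F'\in\cF_\sigma(\tW)$ such
that $Z(t)F_eZ(t)^*=F'_e$ for all channels $e$ of charge $\sigma$.
\end{Prop}

\begin{proof}
By (F1) it suffices to prove this for $\Delta^{it}$ in place of $Z(t)$. For a
faithful normal positive functional $\varphi$ on $M$, let $\Delta_\varphi$ be its
modular operator relative to $\Omega_0$. Thus $M\Omega_0$ is a core for
$\Delta_\varphi^{1/2}$, and
$\|\Delta_\varphi^{1/2}A\Omega_0\|^2=\varphi(AA^*)$. The map $\Phi_\rho$ is
faithful on $M$ because $\dagger$ is injective. By the definition of $S_\rho$, we
have $\Delta_\rho=\Delta_{\varphi_\rho}$ for
$\varphi_\rho:=(\Omega_0,\Phi_\rho(\cdot)\Omega_0)$.

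Recall that $\Delta_\varphi^{it}A\Delta_{\varphi'}^{-it}$ lies in $M$ for
$A\in M$: this is how the modular group of $\varphi\oplus\varphi'$ acts on the
upper right corner of $M\otimes M_2(\CC)$~\cite{Co}. Recall also that if a
faithful normal positive functional is invariant under a normal conditional
expectation, then its modular group restricts, on the range of the expectation,
to the modular group of its restriction~\cite{Ta}. Now
$d_\rho^{-1}\rho\circ\Phi_\rho$ is a conditional expectation onto $\rho(M)$ which
leaves $\varphi\circ\Phi_\rho$ and $\varphi'\circ\Phi_\rho$ invariant. Applying
the second fact to $2\times2$ matrices gives
\begin{equation}\label{tak}
\Delta_{\varphi\circ\Phi_\rho}^{it}\,\rho(A)\,\Delta_{\varphi'\circ\Phi_\rho}^{-it}
=\rho\big(\Delta_\varphi^{it}A\Delta_{\varphi'}^{-it}\big).
\end{equation}

Let $e$ run through the channels with source $\rho$ and charge $\sigma$. The
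unitary $\xi\mapsto(T_e^*\xi)_e$ maps $M\Omega_0$ onto $\bigoplus_eM\Omega_0$.
By~\eqref{fusion} it carries the quadratic form of
$\Delta_{\varphi_\sigma\circ\Phi_\rho}$ to that of $\bigoplus_e\Delta_{\tau_e}$.
So $\Delta_{\tau_e}^{it}T_e^*=T_e^*\Delta_{\varphi_\sigma\circ\Phi_\rho}^{it}$.
Together with~\eqref{tak} for $\varphi=\varphi_\sigma$ and
$\varphi'=\varphi_\iota$, this yields
\[
\Delta_{\tau_e}^{it}\,T_e^*\rho(A)\,\Delta_\rho^{-it}=T_e^*\rho(A'),\qquad
A':=\Delta_\sigma^{it}A\Delta_\iota^{-it}\in M.\qedhere
\]
\end{proof}

\section{Modular Covariance for Single Particles}\label{secOne}

Fix $\rho\in\Sigma^{(1)}$. Let $m:=m_\rho$, and let $E$ be the projection onto
the eigenspace of mass $m$ in $\cH$. By Proposition~\ref{Bor}, $E$ commutes with
$\Delta^{it}$ and $J$. So $S$ restricts to a closed operator from
$E\cH_\rho=\cH_\rho^{(1)}$ to $E\cH_{\bar\rho}$. We work on these two spaces.

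Parametrize the mass shell by $(\theta,q)\in\RR^2$, where $p^0+p^1=e^\theta$ and
$q$ is the component of $p$ along the $x^2$-axis. The invariant measure is
$d\theta\,dq$. The boost $\lambda_1(t)$ shifts $\theta$ by $t$. The \emph{null
rotation} $\nu(s)$ is the Lorentz transformation
$(\theta,q)\mapsto(\theta,q+se^\theta)$. The group $B$ generated by these two
families is simply connected and acts simply transitively on the mass shell.

Every representation of mass $m$ has the Wigner form
\[
(U(\lambda)\xi)(p)=D\big(b_p^{-1}\lambda\, b_{\lambda^{-1}p}\big)\,\xi(\lambda^{-1}p).
\]
Here $D$ is a unitary representation of the covering of the rotation group, and
the elements $b_p$, which take $(m,0,0)$ to $p$, may be chosen at will. We choose
them in $B$. Then the argument of $D$ is the identity for $\lambda\in B$. Thus on
both $E\cH_\rho$ and $E\cH_{\bar\rho}$, the translations multiply by
$e^{ip\cdot x}$, and
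\begin{equation}\label{front}
(U(\lambda_1(t))\xi)(\theta,q)=\xi(\theta-t,q),\qquad
(U(\nu(s))\xi)(\theta,q)=\xi(\theta,q-se^\theta).
\end{equation}
By Assumption~\ref{A1}, the functions in $E\cH_\rho$ take values in some $\CC^N$,
on which $D$ is scalar. On $E\cH_{\bar\rho}$ define
$(\Gamma\eta)(\theta,q):=\overline{\eta(\theta,-q)}$, the bar being any
conjugation of the space of values. Then $\Gamma$ commutes with the boosts, and
\begin{equation}\label{Gamma}
\Gamma U(x)\Gamma=U(jx),\qquad \Gamma U(\nu(s))\Gamma=U(\nu(-s)).
\end{equation}

An operator which intertwines the translations is multiplication by an operator
valued function of $(\theta,q)$. If it also intertwines the boosts, this function
depends on $q$ alone. By Proposition~\ref{Bor} this applies to $Z(t)$ and to
$\Gamma J$. Hence $Z(t)=a(q)^{2it}$ with positive definite $N\times N$ matrices
$a(q)$, and $\Gamma J=w(q)$ with unitaries $w(q)$. In particular, the functions
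in $E\cH_{\bar\rho}$ may also be taken to have values in $\CC^N$.

Define $\delta$ on $L^2(\RR,d\theta)$ by
$(\delta^{it}\chi)(\theta)=\chi(\theta+2\pi t)$. In the fibre over $q$, the group
$\Delta^{it}$ acts as $a(q)^{2it}\delta^{it}$. Since $a(q)$ is an invertible
finite matrix, every $\xi\in D(S)\cap E\cH_\rho$ satisfies, for almost all $q$,
\[
\delta^{1/2}\xi(\cdot,q)=L(q)\,(\Gamma S\xi)(\cdot,q),\qquad
L(q):=a(q)^{-1}w(q)^{-1}.
\]
Take the scalar product with a Gaussian $\chi(\theta)=e^{-\theta^2+c\theta}$,
$c\in\RR$, for which $\delta^{1/2}\chi=\chi(\cdot-i\pi)$. We obtain
\begin{equation}\label{key}
\int\chi(\theta+i\pi)\,\xi(\theta,q)\,d\theta
=L(q)\int\chi(\theta)\,(\Gamma S\xi)(\theta,q)\,d\theta
\quad\text{for almost all }q.
\end{equation}
So far $L$ is only known to be measurable.

\begin{Prop}\label{Const}
The function $L$ is almost everywhere equal to a constant.
\end{Prop}

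\begin{proof}
Choose a narrow cone around the positive $x^1$-axis, a path $\tC$ ending at it,
and $\varepsilon>0$, such that $\nu(s)\tC\subset\tW$ for $|s|<\varepsilon$. For
$F\in\cF_\rho(\tC)$ put $\xi:=EF\Omega$ and $\eta:=\Gamma EF^\dagger\Omega$. By
(F1) and~\eqref{Gamma},
\[
\Gamma S\,U(\nu(s))\xi=U(\nu(-s))\eta,\qquad |s|<\varepsilon .
\]
As $\Gamma S$ is linear and closed, we may integrate this relation against
$h\in C_c^\infty(-\varepsilon,\varepsilon)$. Apply~\eqref{key} to the vector
$\int h(s)U(\nu(s))\xi\,ds$, use~\eqref{front}, and substitute
$k=q\mp se^\theta$. The result is $u_{\chi,h}=L\,v_{\chi,h}$ almost everywhere,
where
\begin{align*}
u_{\chi,h}(q)&:=\iint\chi(\theta+i\pi)\,e^{-\theta}\,
 h\big((q-k)e^{-\theta}\big)\,\xi(\theta,k)\,d\theta\,dk,\\
v_{\chi,h}(q)&:=\iint\chi(\theta)\,e^{-\theta}\,
 h\big((k-q)e^{-\theta}\big)\,\eta(\theta,k)\,d\theta\,dk .
\end{align*}
Both kernels are smooth functions of $q$ with values in $L^2(d\theta\,dk)$, so
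$u_{\chi,h}$ and $v_{\chi,h}$ are smooth. Let
$\hat\chi(\theta):=e^{-\theta}\chi(\theta)$. This is again a Gaussian of our
type, and $\hat\chi(\theta+i\pi)=-e^{-\theta}\chi(\theta+i\pi)$. Differentiation
therefore gives
\[
u_{\chi,h}'=-u_{\hat\chi,h'},\qquad v_{\chi,h}'=-v_{\hat\chi,h'} .
\]
Fix $\chi$ and $h\neq0$, and drop the subscripts. We have shown that
\begin{equation}\label{ode}
u=Lv\quad\text{and}\quad u'=Lv'\qquad\text{almost everywhere.}
\end{equation}

Let $q_0\in\RR$. The map $\eta\mapsto v(q_0)$ is integration against a non-zero
scalar $L^2$ function, hence a bounded surjection onto $\CC^N$. By (F2) our
vectors $\eta$ form a dense subspace, which is therefore also mapped onto
$\CC^N$. So there are $N$ fields whose functions $v$ are the columns of a matrix
$\mathbf v(q)$ invertible near $q_0$. Let $\mathbf u(q)$ be the matrix formed by
the corresponding functions $u$. By~\eqref{ode}, almost everywhere near $q_0$,
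\[
L=\mathbf u\mathbf v^{-1},\qquad
(\mathbf u\mathbf v^{-1})'=(\mathbf u'-L\mathbf v')\,\mathbf v^{-1}=0 .
\]
Since $\mathbf u\mathbf v^{-1}$ is smooth, it is constant near $q_0$. As $q_0$
was arbitrary, the claim follows.
\end{proof}

\begin{Cor}\label{One}
Under Assumption~\ref{A1}, $Z(t)=1$ on $\cH_\rho^{(1)}$ for every
$\rho\in\Sigma^{(1)}$.
\end{Cor}

\begin{proof}
The matrix $a=(LL^*)^{-1/2}$ is constant. Since $D$ is scalar, $a$ commutes with
$U$. We have $\Delta^{1/2}=a\,\delta^{1/2}$, and the rotation $r$ reverses the
boosts. Hence $U(r)^*\Delta^{-1/2}U(r)=a^{-1}\delta^{1/2}$.

Put $\xi=\Delta^{-1/2}\zeta$ in~\eqref{loc}, with $\zeta\in D(\Delta^{-1/2})$
arbitrary. This gives
\[
(U(r)\eta,\Delta^{-1/2}\zeta)=\omega_\rho\,(J^{-1}U(r)S\eta,\zeta).
\]
Thus $U(r)\eta\in D(\Delta^{-1/2})$ and
$\|\Delta^{-1/2}U(r)\eta\|=\|S\eta\|$. On $\cH_\rho^{(1)}$ this says
\[
\|a^{-1}\delta^{1/2}\eta\|=\|a\,\delta^{1/2}\eta\|,\qquad\eta\in D(\delta^{1/2}).
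\]
The range of $\delta^{1/2}$ is dense, so $a^{-2}=a^2$, and $a=1$.
\end{proof}

We note that the equality of the spins in Assumption~\ref{A1} can be dropped.
With the coordinate $p^0-p^1=e^{-\theta}$, the proof of Proposition~\ref{Const}
applies to the opposite null rotations $q\mapsto q+se^{-\theta}$. So $a$ commutes
with both families. These generate the covering of the Lorentz group, and the
proof of the corollary needs no more.

\section{Modular Covariance for Scattering States}\label{secScat}

We recall the Haag-Ruelle construction~\cite{BF,FGR,BM}. Let
$\rho\in\Sigma^{(1)}$. Consider a Schwartz function $f$ whose Fourier transform
$\tilde f$ has compact support in the open forward cone, meeting the spectrum of
the sector $\rho$ only in the mass shell. With
$\omega(\mathbf p):=(\mathbf p^2+m_\rho^2)^{1/2}$, let $f_t$ have Fourier
transform $e^{i(p^0-\omega(\mathbf p))t}\tilde f(p)$, and let
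\[
V(f):=\{(1,\mathbf p/\omega(\mathbf p)):p\in\mathrm{supp}\,\tilde f\}.
\]
The $L^1$-norm of $f_t$ grows at most polynomially. Its $L^1$-norm outside $tV$
decreases rapidly for every neighbourhood $V\subset\RR^3$ of $V(f)$. For a field
$F$ of charge $\rho$ put $F_e(f_t):=\int f_t(x)\,U(x)F_eU(x)^*\,d^3x$. The vector
$F(f_t)\Omega$ lies in $\cH_\rho^{(1)}$ and does not depend on $t$.

Call paths $\tC_1,\dots,\tC_n$, ending at cones, \emph{admissible} for open sets
$V_1,\dots,V_n\subset\RR^3$ if the regions $C_i+tV_i$ are mutually space-like for
large $t$. In this case let $\rho_i\in\Sigma^{(1)}$,
$F_i\in\cF_{\rho_i}(\tC_i)$ and $V(f_i)\subset V_i$. For any composable channels
$\be=(e_1,\dots,e_n)$, the $n$-particle scattering state
\begin{equation}\label{scat}
\Psi_\be:=\lim_{t\to\infty}F_{n,e_n}(f_{n,t})\cdots F_{1,e_1}(f_{1,t})\,\Omega
\end{equation}
exists, and the limit is approached faster than any inverse power of $t$.

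By (F3), applied under the integrals, the factors can be \emph{reordered}. That
is, up to a rapidly decreasing error, the product in~\eqref{scat} is a fixed
finite linear combination of products of the same fields in any other order. This
remains true if a cone is replaced by a wedge, as long as the regions stay
mutually space-like.

Call the state~\eqref{scat} \emph{adapted} if $\tC_n\subset\tW$ and, for large
$t$, the region $W_1+tV_n$ is space-like to all $C_i+tV_i$ with $i<n$. The
following lemma involves no modular theory and is proved in the appendix.

\begin{Lem}\label{Total}
For $n\ge2$, every $n$-particle scattering state lies in the closed span of the
adapted ones.
\end{Lem}

\begin{Thm}[Covariance of the pseudo-modular group]\label{Main}
Under Assumptions~\ref{A1} and~\ref{A2},
\[
\Delta^{it}=U(\lambda_1(-2\pi t))\qquad\text{on }\cH,\text{ for all }t\in\RR .
\]
\end{Thm}

\begin{proof}
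Fix $s\in\RR$ and put $Z:=Z(s)$. By Assumption~\ref{A2} it suffices to show that
$Z$ fixes all $n$-particle states. We use induction on $n$. The case $n=0$ is
clear, and $n=1$ is Corollary~\ref{One}.

For $n\ge2$, Lemma~\ref{Total} allows us to assume that $\Psi=\Psi_\be$ is
adapted. Let $\Psi'$ be the scattering state formed with the factors
$1,\dots,n-1$. Rapid convergence and polynomial bounds give
$\Psi=\lim_tF_{n,e_n}(f_{n,t})\Psi'$. By Proposition~\ref{Inv} there is a field
$G\in\cF_{\rho_n}(\tW)$ with $G_e=ZF_{n,e}Z^*-F_{n,e}$ for all $e$. Since $Z$
commutes with the translations and fixes $\Psi'$,
\begin{align*}
(Z-1)\Psi&=\lim_{t\to\infty}G_{e_n}(f_{n,t})\,\Psi'\\
&=\lim_{t\to\infty}G_{e_n}(f_{n,t})\,F_{n-1,e_{n-1}}(f_{n-1,t})\cdots
F_{1,e_1}(f_{1,t})\,\Omega .
\end{align*}
As $\Psi$ is adapted, we may reorder the product so that $G$ acts first. But by
Corollary~\ref{One},
\[
G(f_{n,t})\Omega=(Z-1)\,F_n(f_{n,t})\Omega=0 .
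\]
Hence $Z\Psi=\Psi$.
\end{proof}

On $\cH_\iota$ the theorem is the usual Bisognano-Wichmann property of the
observables. The CPT theorem and the results for the anyonic field algebra are
derived from it in \cite[Sects.~5 and~6]{M09}, and we do not repeat those
derivations.

\appendix
\section{Changing the Localization Cones}

Fix $n\ge2$ and the charges $\rho_i$. For admissible $\tC=(\tC_i)$ and $V=(V_i)$,
let $\cL(\tC,V)$ be the closed span of the states~\eqref{scat}. By reordering, it
does not depend on the order of the factors. Let $\cH_i(V_i)$ be the spectral
subspace of $\cH_{\rho_i}^{(1)}$ for velocities in $V_i$. By (F2), the vectors
$\psi_i:=F_i(f_{i,t})\Omega$ are total in it.

We use the scalar product formula of scattering theory, \cite[Thm.~3.2]{FGR} and
\cite[Lemma~4]{BM}. For two choices of fields and test functions belonging to the
same $\tC$ and $V$,
\begin{equation}\label{prod}
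\sum_\be(\Psi_\be,\Psi'_\be)=\prod_i(\psi_i,\psi_i').
\end{equation}
The left side is the scalar product of the unreduced field bundle used in those
references. So $\psi_1\otimes\dots\otimes\psi_n\mapsto(\Psi_\be)_\be$ extends to
an isometry $\mathsf W$ on $\bigotimes_i\cH_i(V_i)$.

This isometry does not depend on the admissible path $\tC_1$; compare
\cite[Sect.~3]{FGR} and \cite[Lemma~5]{BM}. To see this, we may by linearity take
the velocity supports small. Then for each $i\ge2$ the two fields with index $i$
are localized along one path, up to rapidly decreasing errors. Its cone stays
space-like to all other fields under time translations of order $t$. In this
situation the cluster estimate \cite[Lemma~2.2]{FGR} splits the leftmost pair of
fields off the scalar product, as the factor $(\psi_i,\psi_i')$. The error is
exponentially small in $t$ times the product of the norms, and nothing more is
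required of the remaining fields. Applying this for $i=n,\dots,2$
gives~\eqref{prod} also for two different admissible paths $\tC_1,\tC_1'$. The two
isometries thus satisfy $\mathsf W^*\mathsf W'=1$, so they are equal. Since any
factor can be put first, we conclude:
\begin{itemize}
\item[$(*)$] $\cL(\tC,V)$ is unchanged if one path is replaced by another,
provided both families are admissible for $V$.
\end{itemize}

What remains is geometry. Let $v_1,\dots,v_n$ lie in the plane $x^0=1$. Call
directions $r_1,\dots,r_n\in\RR^3$ \emph{admissible at $v$} if the vectors
\begin{equation}\label{dir}
\mu(v_i-v_k)+\beta r_i-\gamma r_k,\qquad i\neq k,\quad
(\mu,\beta,\gamma)\in[0,\infty)^3\setminus\{0\},
\end{equation}
are all space-like. This is an open condition on $(v,r)$. Hence sufficiently
narrow cones around such directions, with any apices, are admissible for
sufficiently small neighbourhoods of the $v_i$.

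Conversely, let $\tC$ be admissible for $V$, let $v_i\in V_i$, and let $r_i$ be a
direction in the open cone $C_i$. By scaling, the vectors~\eqref{dir} are limits
of space-like vectors, and they remain so when $v$ and $r$ are varied slightly.
They are therefore space-like, and $r$ is admissible at $v$.

A \emph{step} passes between two tuples which are admissible at $v$ and differ in
one entry. By openness, a continuous path of admissible tuples can be replaced by
finitely many steps.

\begin{Lem}\label{Geo}
Suppose that the $v_i$ have distinct $x^1$-coordinates and distinct
$x^2$-coordinates, and let $v_k$ have the largest $x^1$-coordinate. Then finitely
many steps lead from any admissible tuple to one with $r_k\in W_1$ and
$r_i\in W_1'$ for $i\ne k$.
\end{Lem}

\begin{proof}
Shrinking the time components of all $r_i$ to zero by a common factor preserves
admissibility. After that, admissibility means that the closed rays
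$v_i+[0,\infty)r_i$ in the plane are disjoint and have different directions.
Picture $x^1$ as increasing to the right and $x^2$ as the height. After a small
perturbation, no ray is horizontal.

In every non-empty subfamily, some ray has no other ray of the subfamily directly
to the left of its initial point. (This is a variant of an observation
in~\cite{GY}.) Suppose not. Assign to each height the ray which is leftmost at
that height, or ``none'' if no ray reaches it. The rays are closed and disjoint,
and none is leftmost at its initial point, so the assignment is locally constant.
Then one ray reaches every height, which is impossible.

We can thus order the rays so that the horizontal half-line going left from each
initial point misses all later rays. In this order, replace $r_i$ by
$v_i-(1,b,0)$. For large $b$ these replacements are steps. Indeed, each new ray is
close in direction to the horizontal half-line, so by openness it is compatible
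with the later rays. And since the $v_i$ have different heights, the new rays lie
on different half-lines issuing from $(1,b,0)$. Now all rays point to the left. A
last step replaces $r_k$ by $(0,1,0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Total}]
Let $\tC$ be admissible for $V$. Let $v\in\prod_iV_i$ be a tuple of velocities as
in Lemma~\ref{Geo}, and apply that lemma to directions $r_i$ in $C_i$. Surround
each direction in the resulting finite chain by a narrow cone, using subcones of
the $C_i$ at the start. At the end, use cones with apex $0$, along a path
contained in $\tW$ for the index $k$, and contained in $W_1'$ for the others.
Choose neighbourhoods $V_i'\subset V_i$ of the $v_i$ so small that all these
families are admissible for $V'$, and that
\[
V_k'\subset y+W_1,\qquad V_i'\subset y+W_1'\quad(i\neq k)
\]
for some point $y$ of the plane $x^0=1$.

By $(*)$, $\cL(\tC,V')$ equals the corresponding space for the final family. With
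the factor $k$ put last, that space is spanned by adapted states. So every
component of $\mathsf W$ maps $\bigotimes_i\cH_i(V_i')$ into the closed span of
the adapted states.

The tuples $v$ excluded here form a Lebesgue null set, and the velocity spectrum
is absolutely continuous. Hence the subspaces $\bigotimes_i\cH_i(V_i')$ span
$\bigotimes_i\cH_i(V_i)$. As $\mathsf W$ is bounded, the lemma follows.
\end{proof}

\end{document}
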